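\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,shuffle}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Zf}{\mathcal{Z}^f}
\newcommand{\ZR}{\mathcal{Z}^f_{\RR}}
\newcommand{\Zqf}{\mathcal{Z}^f_q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DM}{\operatorname{DM}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\SZ}{\zeta_q^{\operatorname{SZ}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\NN}{\mathbf{N}}

\title[Double shuffle relations and inequalities]
{The double shuffle relations imply all strict inequalities\\
between multiple zeta values of equal weight}
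\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear combination of multiple zeta values of the same weight is positive if
and only if the extended double shuffle relations turn its product with some
power of $\zeta(2)$ into a non-zero sum of multiple zeta values with
non-negative coefficients. Hence the conjecture that these relations are
complete in each weight is equivalent to the totality of an explicit partial
order on formal multiple zeta values. We show that it is also equivalent to a
bound on a rate of convergence. For multiple $q$-zeta values, every strict
inequality on an interval $0\leq q\leq r<1$ follows from the stuffle product,
the $\tau$-invariance, positivity and the inequality defining the interval.
The completeness conjectures themselves are not proved.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An index $\kk=(k_1,\ldots,k_d)$ of positive integers is \emph{admissible} if
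$k_1\geq2$. Its \emph{multiple zeta value} is
\[
\zeta(\kk)=\sum_{n_1>\dots>n_d>0}\frac{1}{n_1^{k_1}\cdots n_d^{k_d}},
\]
of \emph{weight} $k_1+\dots+k_d$ and \emph{depth} $d$. Ihara, Kaneko and Zagier
conjectured that the extended double shuffle relations account for all relations
among these numbers (\cite[Conjecture 1]{ikz}). Equivalently, the evaluation map
$\zeta:\Zf\to\RR$ on the algebra of formal multiple zeta values should be
injective.

Burmester (\cite{bu}) studied the parallel conjecture for multiple $q$-zeta
values, where the relations are a stuffle product and the invariance under an
involution $\tau$. She introduced a formal algebra projecting onto $\Zf$ and
proposed to carry Racinet's theory over to it. The expected Lie algebra and Hopf
algebra have since been constructed (\cite{bk}, \cite{bb}). On the classical
side, the pentagon equation and the confluence relations are now known to give
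all \emph{motivic} relations (\cite{oa}, \cite{hi}). For the double shuffle
relations this is open, and none of these results determines the kernel of the
evaluation in the real numbers.

In this article we ask which \emph{inequalities} follow from the formal
relations, given only that each multiple zeta value is non-negative. In weight
$5$, for example, the double shuffle relations contain
\[
\zeta(4,1)=2\zeta(5)-\zeta(2)\zeta(3),\qquad
\zeta(3,2)=3\zeta(2)\zeta(3)-\tfrac{11}{2}\zeta(5).
\]
So they confine $\zeta(2)\zeta(3)/\zeta(5)=1.9068\ldots$ to the interval
$[11/6,2]$. We prove that such intervals shrink to a point when relations of
higher weight are used.

\vspace{0.3cm}\noindent
\textbf{Main results.} Let $P_k$ be the cone of non-negative real linear
combinations of the formal values $\zeta^f(\kk)$, with $\kk$ admissible of
weight $k$.

\begin{thm*}[Theorem \ref{main}]
Let $f\neq0$ be an element of weight $k\geq2$ in $\Zf\otimes\RR$. Then
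$\zeta(f)>0$ if and only if $\zeta^f(2)^Nf\in P_{k+2N}$ for some $N\geq0$.
\end{thm*}

\noindent
Thus the double shuffle relations and the list of admissible indices determine
the kernel of $\zeta$ in every weight. In particular, the conjecture of Ihara,
Kaneko and Zagier in a fixed weight is equivalent to a statement about rational
cones in which no real number occurs (Corollary \ref{total}).

Let $\Zqf$ be the real algebra defined by the stuffle product and the
$\tau$-invariance of the Schlesinger--Zudilin multiple $q$-zeta values. Let
$P_q$ be the cone spanned by the classes of words, and let $h$ be the formal
version of $\SZ(1)$.

\begin{thm*}[Theorem \ref{qmain}]
Let $0<r<1$, and let $c$ be the value of $\SZ(1)$ at $q=r$. The $q$-series of
$f\in\Zqf$ is positive on $[0,r]$ if and only if
\[
f=\varepsilon+\sum_{j=0}^J(c-h)^jp_j
\qquad\text{for some }\varepsilon>0\text{ and }p_0,\ldots,p_J\in P_q.
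\]
\end{thm*}

\noindent
Finally, we measure how far a true relation is from being formal. For $f$ of
weight $k$, let $\delta_N(f)$ be the minimum of
$\zeta(2)^{-N}\sum|c_\kk|\,\zeta(\kk)$ over all expressions
$\zeta^f(2)^Nf=\sum c_\kk\zeta^f(\kk)$.

\begin{thm*}[Theorem \ref{rate}]
If $\zeta(f)=0$, then $\delta_N(f)=O(N^{-1/2})$. Moreover, $f=0$ in
$\Zf\otimes\RR$ if and only if
$\liminf_{N\to\infty}\delta_N(f)^{1/N}<(4k+4)^{-2}$.
\end{thm*}

\noindent
These results fall short of the completeness conjectures. They give a finite
formal proof of every strict inequality, but they reach an equality only as a
limit.

The passage from non-negative solutions to certificates of positivity is
Krivine's theorem (\cite{kr}). The idea of reading a non-negative stuffle
character as an ordered set of atoms comes from Gnedin's work on composition
structures (\cite{gn}). That positivity and linear constraints can locate zeta
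values with high precision was observed numerically for string amplitudes in
\cite{hlrw}.

\vspace{0.3cm}\noindent
\textbf{Structure of the paper.} Section \ref{formal} collects the facts on
$\Zf$ that we use. In Section \ref{measures} we attach measures to non-negative
stuffle characters. Sections \ref{ineq} and \ref{qineq} treat the inequalities
for multiple zeta values and for multiple $q$-zeta values. Section \ref{limits}
contains the criterion in terms of $\delta_N$.

\section{Formal multiple zeta values}\label{formal}

\noindent
We recall four properties of $\Zf$. Then we show that $\zeta^f(k)$ dominates
all formal values of weight $k$.

Write $\ZR=\Zf\otimes\RR$ and $e=\zeta^f(2)/\zeta(2)\in\ZR$, so that
$\zeta(e)=1$. Indices are identified with words, and the empty word is
admissible. The \emph{stuffle product} of words is defined by
\begin{equation}\label{stuffle}
(s,u)\ast(t,v)=\big(s,u\ast(t,v)\big)+\big(t,(s,u)\ast v\big)+(s+t,u\ast v),
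\end{equation}
with the empty word as unit.

\begin{enumerate}
\item[(F1)] The graded algebra $\Zf$ is spanned by the $\zeta^f(\kk)$ with
$\kk$ admissible, and these multiply by the stuffle product (\cite{ikz}).
\item[(F2)] Hoffman's relation (\cite{ho}) holds in $\Zf$ (\cite{ikz}). For
admissible $\kk$ it reads
\[
\sum_{i=1}^d\zeta^f(\ldots,k_i+1,\ldots)
=\sum_{i=1}^d\sum_{j=0}^{k_i-2}\zeta^f(\ldots,k_i-j,j+1,\ldots).
\]
\item[(F3)] Euler's formula $\zeta^f(2n)=\zeta(2n)e^n$ holds for $n\geq1$. It
follows from the double shuffle relations in depth two
(\cite[Theorem 1]{gkz}).
\item[(F4)] By Racinet's theorem (\cite{rac}, see also \cite[Section 2]{bu}),
$\Zf$ is a polynomial algebra on homogeneous generators, one of which is
$\zeta^f(2)$. The real points of $\Zf$ with $\zeta^f(2)=\lambda$ form a set
$\DM_\lambda(\RR)\subset\RR\langle\langle x_0,x_1\rangle\rangle$. The group
$\DM_0(\RR)$ acts transitively on it by
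\[
G\circledast\phi=G\cdot\phi(x_0,G^{-1}x_1G).
\]
\end{enumerate}

\begin{defi}
Let $P_k\subset\ZR$ be the set of linear combinations with non-negative
coefficients of the $\zeta^f(\kk)$, where $\kk$ is admissible of weight $k$.
\end{defi}

\noindent
By (F1) we have $P_kP_l\subset P_{k+l}$. The map $\zeta$ is positive on
$P_k\setminus\{0\}$.

\begin{lem}\label{dominate}
For each $g\in\ZR$ of weight $k\geq2$ there is a $C>0$ such that
$C\zeta^f(k)\pm g\in P_k$.
\end{lem}

\begin{proof}
It suffices to treat $g=\zeta^f(k_1,\ldots,k_d)$ and the minus sign. We use
induction on $d$, the case $d=1$ being trivial. For $d\geq2$, apply (F2) to the
admissible index $(k_1+k_2-1,k_3,\ldots,k_d)$. The term $i=1$, $j=k_2-1$ on the
right is $g$. So the left side minus $g$ lies in $P_k$. All terms on the left
have depth $d-1$, and the induction hypothesis applies to them.
\end{proof}

\section{Non-negative characters and measures}\label{measures}

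\noindent
We first recall Krivine's theorem, with a proof. We then apply it to the
dependence of a stuffle character on the entries of a word.

Let $A$ be a commutative $\RR$-algebra with unit. A \emph{character} of $A$ is
an algebra morphism $A\to\RR$. A \emph{semiring} in $A$ is a subset $P$ which
contains $\RR_{\geq0}$ and is closed under sums and products. An element $a$ is
\emph{bounded} if $C\pm a\in P$ for some $C>0$, and $P$ is \emph{archimedean} if
all elements are bounded. The bounded elements form a subalgebra, because
\[
2(CD\pm ab)=(C+a)(D\pm b)+(C-a)(D\mp b).
\]
So it is enough to test boundedness on generators.

\begin{prop}[\cite{kr}]\label{krivine}
Let $P\subset A$ be an archimedean semiring, and let $K$ be the compact space of
characters which are non-negative on $P$.
\begin{enumerate}
\item[(i)] Every linear form on $A$ which is non-negative on $P$ is the integral
against a finite positive measure on $K$.
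\item[(ii)] If $\chi(a)>0$ for all $\chi\in K$, then $a\in P$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If $L$ is non-negative on $P$ and $C\pm a\in P$, then $|L(a)|\leq CL(1)$.
Hence $L(1)=0$ implies $L=0$, and the forms with $L(1)=1$ make up a compact
convex set for pointwise convergence. Let $L$ be an extreme point, and let
$b,1-b\in P$. In the decomposition $L(a)=L(ba)+L((1-b)a)$, both summands are
non-negative on $P$. So both are multiples of $L$, which gives
$L(ba)=L(b)L(a)$. These elements $b$ span $A$, and thus $L\in K$. The claim now
follows from the Krein--Milman theorem.

(ii) If $-1\in P$, then $P=A$. Otherwise $p(b)=\inf\{C\in\RR\mid C-b\in P\}$ is
a finite sublinear function with $p(\pm1)=\pm1$. By the Hahn--Banach theorem
there is a linear form $L\leq p$ with $L(-a)=p(-a)$. It is non-negative on $P$
and satisfies $L(1)=1$. By (i) we get $p(-a)=-L(a)<0$. So $C+a\in P$ for some
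$C<0$, and therefore $a\in P$.
\end{proof}

\noindent
The next lemma will be used in two settings. In both, words are multiplied by
\eqref{stuffle}.
\begin{itemize}
\item The letters are the integers $\geq1$, admissible words start with a letter
$\geq2$, and $S=\{2,3\}$.
\item The letters are the integers $\geq0$, admissible words start with a letter
$\geq1$, and $S=\{1\}$.
\end{itemize}
Let $\langle S\rangle$ be the additive monoid generated by $S$, including $0$.
Suppose that $d$ letters of a word $u$ are marked. For
$\ba=(a_1,\ldots,a_d)$, we obtain $u^\ba$ by adding $a_i$ to the $i$-th marked
letter.

\begin{lem}\label{moment}
Let $Z$ be a character of the stuffle algebra of admissible words which is
non-negative on all words. Let $u$ be an admissible word with $d$ marked
letters. There is a unique finite positive measure $\mu$ with compact support in
$[0,\infty)^d$ such that
\[
Z(u^\ba)=\int x_1^{a_1}\cdots x_d^{a_d}\,d\mu
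\qquad\text{for all }\ba\in\langle S\rangle^d.
\]
\end{lem}

\begin{proof}
We use two kinds of operators on the span of the admissible words with $d$
marks. The operator $X_i$ adds $1$ to the $i$-th marked letter. For $s\in S$,
the operator $M_s$ is the stuffle product with the one-letter word $s$. Here an
inserted letter is unmarked, and a marked letter keeps its mark when $s$ is
added to it. Then $M_s$ commutes with $X_i$, and $Z\circ M_s=Z(s)Z$. Since
$X_i^sv$ is one of the terms of $M_sv$, the operator $M_s-X_i^s$ sends every
word $v$ to a sum of words.

Let $A\subset\RR[x_1,\ldots,x_d]$ be the subalgebra generated by the $x_i^s$
with $s\in S$. Let $P$ be the semiring generated by all $x_i^s$ and
$Z(s)-x_i^s$. It is archimedean. Define a linear form on $A$ by
$L(x^\ba)=Z(u^\ba)$. Its value on a product of generators of $P$ is $Z(Tu)$,
where $T$ is the corresponding product of the operators $X_i^s$ and
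$M_s-X_i^s$. So $L$ is non-negative on $P$. The characters of $A$ which are
non-negative on $P$ are the evaluations at the points of a compact subset of
$[0,\infty)^d$. Proposition \ref{krivine}(i) gives the measure $\mu$. It is
unique by the Stone--Weierstrass theorem.
\end{proof}

\section{Inequalities between multiple zeta values}\label{ineq}

\noindent
To apply Proposition \ref{krivine}, we need the non-negative characters of
$\ZR$. Euler's formula will locate their atoms, and one relation in weight $4$
will put the atoms in order.

\begin{prop}\label{unique}
Let $Z$ be a character of $\ZR$ with $Z(e)=1$ which is non-negative on every
$P_k$. Then $Z=\zeta$.
\end{prop}

\begin{proof}
We abbreviate $Z(\kk)=Z(\zeta^f(\kk))$. Let $\mu_\kk$ be the measure of Lemma
\ref{moment} for the word $\kk$ with all letters marked. By uniqueness,
$x^\ba\mu_\kk=\mu_{\kk+\ba}$ whenever all $a_i\geq2$. Any two indices of depth
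$d$ can be raised to a common index in this way. So the measure
\[
\nu_d=x^{-\kk}\mu_\kk\quad\text{on }(0,\infty)^d
\]
does not depend on $\kk$, and
\begin{equation}\label{lower}
Z(\kk)\geq\int x^\kk\,d\nu_d .
\end{equation}
If all $k_i\geq4$, then $\mu_\kk=(x_1\cdots x_d)^2\mu_{\kk-(2,\ldots,2)}$ has no
mass on the coordinate hyperplanes, and \eqref{lower} is an equality.

By (F3) we have $\int x^{2n}d\nu_1=\sum_{m\geq1}m^{-2n}$ for $n\geq2$.
Polynomials in $x^2$ are dense in the continuous functions on a compact subset
of $[0,\infty)$. Hence $\nu_1$ is the sum of the unit masses at the points
$1/m$.

Next consider the stuffle formula for a product of words of depths
$d_1,\ldots,d_t$ with all entries $\geq4$. It says that the two sides of
\[
\nu_{d_1}\otimes\cdots\otimes\nu_{d_t}=\sum_\sigma\sigma_*\nu_l
\]
have the same moments of these orders, so the two measures are equal. Here
$d=d_1+\dots+d_t$, and $\sigma$ runs through the surjections
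$\{1,\ldots,d\}\to\{1,\ldots,l\}$ which are strictly increasing on each of the
$t$ blocks. The push-forward is along
$x\mapsto(x_{\sigma(1)},\ldots,x_{\sigma(d)})$.

Let $\nu(n_1,\ldots,n_d)$ be the mass of $\nu_d$ at $(1/n_1,\ldots,1/n_d)$. For
distinct $n_1,\ldots,n_d$, the products $\nu_1^{\otimes d}$ and
$\nu_2\otimes\nu_1^{\otimes(d-2)}$ give
\begin{equation}\label{orders}
\sum_{\sigma\in S_d}\nu(n_{\sigma(1)},\ldots,n_{\sigma(d)})=1,\qquad
\nu(n_1,\ldots,n_d)\leq\nu(n_i,n_j)\quad(i<j).
\end{equation}

The relations $2Z(2,2)=Z(2)^2-Z(4)$ and $Z(4)=Z(3,1)+Z(2,2)$ show that
$Z(3,1)=\zeta(3,1)$. On the other hand, \eqref{lower} and \eqref{orders} give
\[
Z(3,1)\geq\sum_{m<n}\Big(\frac{\nu(n,m)}{n^3m}+\frac{\nu(m,n)}{m^3n}\Big)
=\zeta(3,1)+\sum_{m<n}\nu(m,n)\,\frac{n^2-m^2}{m^3n^3}.
\]
So $\nu(m,n)=0$ for $m<n$. By \eqref{orders}, this forces
$\nu(n_1,\ldots,n_d)=1$ whenever $n_1>\dots>n_d$. Now \eqref{lower} yields
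$Z(\kk)\geq\zeta(\kk)$ for all admissible $\kk$.

Thus $Z-\zeta$ is non-negative on every $P_k$. For even $k$ it vanishes at
$\zeta^f(k)$ by (F3), and so it vanishes in weight $k$ by Lemma \ref{dominate}.
For $\kk$ of odd weight we obtain $Z(\kk)^2=\zeta(\kk)^2$, and hence
$Z(\kk)=\zeta(\kk)$.
\end{proof}

\begin{thm}\label{main}
Let $f\in\ZR$ be non-zero of weight $k\geq2$. Then $\zeta(f)>0$ if and only if
$\zeta^f(2)^Nf\in P_{k+2N}$ for some $N\geq0$.
\end{thm}

\begin{proof}
The condition is sufficient, since $\ZR$ is a domain and $\zeta$ is positive on
$P_{k+2N}\setminus\{0\}$.

Conversely, let $\zeta(f)>0$. The algebra $\A=\ZR/(e-1)$ splits as
$\A_+\oplus\A_-$ according to the parity of the weight. Let
$P_\pm\subset\A_\pm$ be the union of the images of the cones $P_l$ of that
parity. Since $eP_l\subset P_{l+2}$, these unions are increasing. A homogeneous
element of $\ZR$ which is divisible by $e-1$ is zero. It therefore suffices to
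show that the image of $f$ lies in $P_+$ or $P_-$, respectively.

Suppose that $k$ is even. By Lemma \ref{dominate} and (F3), $P_+$ is an
archimedean semiring in $\A_+$. Let $\chi$ be a character of $\A_+$ which is
non-negative on $P_+$. From $\zeta^f(3)^2=2\zeta^f(3,3)+\zeta^f(6)$ we get
$\chi(\zeta^f(3)^2)\geq\zeta(6)>0$. The formula
\[
\chi(g)=\frac{\chi(g\,\zeta^f(3))}{\sqrt{\chi(\zeta^f(3)^2)}}\qquad(g\in\A_-)
\]
extends $\chi$ to a character of $\A$ which is non-negative on $P_-$ as well. By
Proposition \ref{unique}, $\chi=\zeta$. So Proposition \ref{krivine}(ii) gives
$f\in P_+$.

Suppose that $k$ is odd, and put $z=\zeta^f(k)$. Choose $\varepsilon>0$ such
that $g=f-\varepsilon z$ satisfies $\zeta(g)>0$. Choose $C>0$ with
$g+Cz\in P_-$. For $\delta>0$ put $a=\zeta(k)^2+\delta$ and $\eta=a-z^2$. By the
even case, $gz$, $\eta$ and $2\delta-\eta$ lie in $P_+$. In the identity
\[
af=(gz)z+\eta(g+Cz)+C(2\delta-\eta)z+(a\varepsilon-2C\delta)z,
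\]
all four terms lie in $P_-$ once $\delta$ is small enough. Hence $f\in P_-$.
\end{proof}

\noindent
The cones $P_k$ are spanned by finitely many rational vectors. So for
$f\in\Zf$ the coefficients in Theorem \ref{main} can be chosen rational. For
$f,g$ of weight $k$, write $f\preceq g$ if $\zeta^f(2)^N(g-f)\in P_{k+2N}$ for
some $N$. This is a partial order.

\begin{cor}\label{total}
Let $k\geq2$.
\begin{enumerate}
\item[(i)] For $f\in\Zf$ of weight $k$, we have
\[
\frac{\zeta(f)}{\zeta(k)}
=\sup\{t\in\QQ\mid t\zeta^f(k)\preceq f\}
=\inf\{t\in\QQ\mid f\preceq t\zeta^f(k)\}.
\]
\item[(ii)] The extended double shuffle relations give all $\QQ$-linear
relations among multiple zeta values of weight $k$ if and only if $\preceq$ is a
total order on the weight $k$ part of $\Zf$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{main} to $\pm(f-t\zeta^f(k))$. For (ii), the theorem
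shows that a non-zero $f$ is comparable with $0$ exactly when $\zeta(f)\neq0$.
\end{proof}

\section{Inequalities between multiple $q$-zeta values}\label{qineq}

\noindent
We turn to the Schlesinger--Zudilin values
\[
\SZ(s_1,\ldots,s_l)=\sum_{n_1>\dots>n_l>0}\ \prod_{i=1}^l
\Big(\frac{q^{n_i}}{1-q^{n_i}}\Big)^{s_i}\qquad(s_1\geq1,\ s_i\geq0).
\]
Here the non-negative characters form a family with parameter $q$.

As in \cite{bu}, we write $b_s$ for the letter $s$. On the words not starting
with $b_0$, define
\[
\tau(b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d})
=b_{m_d+1}b_0^{k_d-1}\cdots b_{m_1+1}b_0^{k_1-1}\qquad(k_i\geq1,\ m_i\geq0).
\]

\begin{defi}
Let $\Zqf$ be the real span of these words, with the product \eqref{stuffle},
modulo the ideal generated by all $w-\tau(w)$. Denote the class of $w$ by $[w]$,
and set $h=[b_1]$. Let $P_q$ be the semiring of non-negative linear combinations
of classes of words.
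\end{defi}

\noindent
For each $0\leq q<1$, the map $[w]\mapsto\SZ(w)$ is a character of $\Zqf$
(see \cite[Section 3.1]{bu}). We write $f(q)$ for its value at $f$.

\begin{prop}\label{qunique}
Every character $Z$ of $\Zqf$ which is non-negative on $P_q$ is of the form
$f\mapsto f(q)$ for some $0\leq q<1$.
\end{prop}

\begin{proof}
We will use twice that an exponentially decaying function on $\mathbb{Z}_{>0}^d$
is zero if all its moments vanish. Indeed, its Fourier series is analytic and
has zero Taylor expansion at the origin.

Fix $\kk=(k_1,\ldots,k_d)$. Apply Lemma \ref{moment} to
$b_1b_0^{k_d-1}\cdots b_1b_0^{k_1-1}$, with the letters $b_1$ marked. By
$\tau$-invariance we obtain a compactly supported positive measure $\mu_\kk$
with
\[
Z([b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d}])
=\int x_1^{m_1}\cdots x_d^{m_d}\,d\mu_\kk .
\]
In each variable we insert
$x^m=\sum_{g\geq1}\binom{g-1}{m}x^{g-1}(1+x)^{-g}$, and we write
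$g_i=N_i-N_{i+1}$ with $N_{d+1}=0$. This gives
\begin{equation}\label{weights}
Z([b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d}])
=\sum_{N_1>\dots>N_d>0}c(\kk;\NN)\prod_{i=1}^d\binom{N_i-N_{i+1}-1}{m_i}.
\end{equation}
The numbers $c(\kk;\NN)\geq0$ do not depend on the $m_i$, and they decay
exponentially in $N_1$.

Now take commuting variables $T_1,T_2,\ldots$ and send $b_{s_1}\cdots b_{s_l}$
to $\sum_{n_1>\dots>n_l>0}T_{n_1}^{s_1}\cdots T_{n_l}^{s_l}$. This map turns the
stuffle product into the product of series. The image of the word in
\eqref{weights} is the right side of \eqref{weights}, with the monomial
$T_{N_1}^{k_1}\cdots T_{N_d}^{k_d}$ in place of $c(\kk;\NN)$. So we may regard
$c$ as a function on monomials, and $Z$ is computed by applying $c$ termwise.

The image contains $\sum_NQ(N)T_N^k$ for every polynomial $Q$ and every
$k\geq1$. Since $Z$ is multiplicative, all polynomials $Q_1,\ldots,Q_d$ satisfy
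\[
\sum_{N_1,\ldots,N_d\geq1}\ \prod_{i=1}^dQ_i(N_i)\,
\Big(c\big(T_{N_1}^{k_1}\cdots T_{N_d}^{k_d}\big)
-\prod_{i=1}^dc\big(T_{N_i}^{k_i}\big)\Big)=0 .
\]
Hence $c$ is multiplicative. Write $c(T_N)=p_N/(1-p_N)$ with $0\leq p_N<1$. The
$p_N$ decay exponentially, so $p_N^g$ decays exponentially in $(N,g)$. In depth
one, \eqref{weights} becomes
\[
Z([b_kb_0^m])=\sum_{N,g\geq1}p_N^{\,g}\binom{g-1}{k-1}\binom{N-1}{m}.
\]
By $\tau$-invariance, all moments of $(N,g)\mapsto p_N^g-p_g^N$ vanish. So
$p_N=q^N$ with $q=p_1$, and $Z$ is the substitution $T_N=q^N/(1-q^N)$.
\end{proof}

\begin{thm}\label{qmain}
Let $0<r<1$ and $c=h(r)$. An element $f\in\Zqf$ satisfies $f(q)>0$ for all
$0\leq q\leq r$ if and only if
\[
f=\varepsilon+\sum_{j=0}^J(c-h)^jp_j
\]
for some $\varepsilon>0$ and $p_0,\ldots,p_J\in P_q$.
\end{thm}

\begin{proof}
The function $h(q)$ is strictly increasing on $[0,1)$, so the condition is
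sufficient.

Write $u\leq v$ if $v-u\in P_q$. The concatenation of two words occurs in their
stuffle product, and $b_kb_0^m$ occurs in $b_1\ast b_{k-1}b_0^m$ for $k\geq2$.
Together with $[b_1b_0^m]=[b_{m+1}]$, this gives
\[
0\leq[b_{k_1}b_0^{m_1}\cdots b_{k_d}b_0^{m_d}]
\leq\prod_{i=1}^d[b_{k_i}b_0^{m_i}]
\leq\prod_{i=1}^dh^{k_i-1}[b_{m_i+1}]
\leq\prod_{i=1}^dh^{k_i+m_i}.
\]
Hence the semiring $P=\sum_j(c-h)^jP_q$ is archimedean. By Proposition
\ref{qunique}, the characters which are non-negative on $P$ are the evaluations
at the points of $[0,r]$. Choose $0<\varepsilon<\min_{[0,r]}f$ and apply
Proposition \ref{krivine}(ii) to $f-\varepsilon$.
\end{proof}

\section{Relations as limits}\label{limits}

\noindent
We return to multiple zeta values. We approximate true relations by formal ones,
and we show that a fast enough approximation is exact.

For homogeneous $g\in\ZR$, let $\|g\|$ be the minimum of
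$\sum|c_\kk|\zeta(\kk)$ over all expressions $g=\sum c_\kk\zeta^f(\kk)$ in
admissible indices. By (F1) we have $\|gg'\|\leq\|g\|\,\|g'\|$, and
$\|g\|=\zeta(g)$ for $g\in P_k$. So $\delta_N(f)=\|e^Nf\|$ is non-increasing in
$N$.

We need one estimate. For a word $w$ in $x_0,x_1$, let $\zeta_\shuffle(w)$ be
its shuffle regularized value. The word is admissible if it starts with $x_0$
and ends with $x_1$. In that case we write $\zeta(w)$ and $\zeta^f(w)$.

\begin{lem}\label{delete}
Let $w$ be an admissible word of length $n$, and let $w'$ arise from $w$ by
deleting $m$ letters. Then
\[
|\zeta_\shuffle(w')|\leq(n+1)\,n^m(4m+4)^n\,\zeta(w).
\]
\end{lem}

\begin{proof}
For a word $v$, let $h_j$ be the number of letters $x_1$ in the positions
$\geq j$, and put $\beta(v)=\prod_j\max(1,h_j)^{-1}$. Let $\Li(v)$ be the
multiple polylogarithm of $v$ at $1/2$, shuffle regularized by
$\Li(x_0)=-\log2$.

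If $v=x_0^{k_1-1}x_1\cdots x_0^{k_d-1}x_1$, then
$\Li(v)=\sum_{n_1>\dots>n_d>0}2^{-n_1}\prod_in_i^{-k_i}$. Since $n_i\geq d+1-i$
and $\sum_n\binom{n-1}{d-1}2^{-n}=1$, we get
\begin{equation}\label{beta}
2^{-|v|}\beta(v)\leq\Li(v)\leq\beta(v).
\end{equation}
For words ending in $x_0$ we use the identity
\[
ux_1x_0^j=\sum_{i=0}^j(-1)^i\big((u\shuffle x_0^i)x_1\big)\shuffle x_0^{j-i}.
\]
Inserting letters $x_0$ does not increase $\beta$, and $|\Li(x_0^j)|\leq1$.
Moreover $\sum_{i\leq j}\binom{|u|+i}{i}\leq2^{|u|+j+1}$. Hence
$|\Li(v)|\leq2^{|v|}\beta(v)$ for every word $v$.

Splitting the path of integration at $1/2$, as in \cite{bbbl}, gives
\[
\zeta_\shuffle(w)=\sum_{w=uv}\Li(u^\dagger)\Li(v)
\]
for every word $w$. Here $u^\dagger$ is the reversed word with $x_0$ and $x_1$
exchanged. Put $\gamma(w)=\max_{w=uv}\beta(u^\dagger)\beta(v)$. If $w$ is
admissible, then \eqref{beta} applies to all factors. Therefore
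\[
\zeta(w)\geq2^{-n}\gamma(w),\qquad|\zeta_\shuffle(w')|\leq(n+1)2^n\gamma(w').
\]
Every splitting of $w'$ comes from a splitting of $w$. Under the deletion, the
number $\max(1,h_j)$ of a surviving letter drops at most by the factor $m+1$.
That of a deleted letter is at most $n$. So
$\gamma(w')\leq n^m(m+1)^n\gamma(w)$, and the claim follows.
\end{proof}

\begin{thm}\label{rate}
Let $f\in\ZR$ have weight $k\geq2$.
\begin{enumerate}
\item[(i)] If $\zeta(f)=0$, then $\delta_N(f)=O(N^{-1/2})$.
\item[(ii)] If $f\neq0$, then
$\liminf_{N\to\infty}\delta_N(f)^{1/N}\geq(4k+4)^{-2}$.
\end{enumerate}
\end{thm}

\noindent
Part (i) is softer than Theorem \ref{main}, because the norm already involves
the real values. It is a quantitative form of the fact that the unit of a Banach
algebra is an extreme point of the unit ball (see \cite{bka}).

\begin{proof}
(i) Let $k$ be even, let $\kk$ have weight $k$, and put
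$s=\zeta^f(\kk)/\zeta(\kk)$ and $E=e^{k/2}$. By Lemma \ref{dominate} and (F3) we
can write $E=ps+(1-p)s'$ with $0<p<1$, $s'\in P_k$ and $\zeta(s')=1$. Then
\[
E^{M-1}(s-E)=\sum_{j=0}^M\binom Mjp^j(1-p)^{M-j}
\Big(\frac{j}{pM}-1\Big)s^j(s')^{M-j}.
\]
By the Cauchy--Schwarz inequality, the norm of this element is at most
$(pM)^{-1/2}$. If $\zeta(f)=0$, then $f$ is a linear combination of such
elements $s-E$. This proves (i) in even weight. In odd weight we use
\[
\zeta(3)^2e^3f=\big(f\zeta^f(3)\big)\,\zeta^f(3)
+\big(\zeta(3)^2e^3-\zeta^f(3)^2\big)\,f,
\]
where both brackets have even weight and lie in the kernel of $\zeta$.

(ii) Let $\Phi=\sum_w\zeta_\shuffle(w)w\in\DM_{\zeta(2)}(\RR)$. By (F4), the
homogeneous element $f$ does not vanish identically on $\DM_{\zeta(2)}(\RR)$. So
there is a $G\in\DM_0(\RR)$ with $f(G\circledast\Phi)\neq0$. The series
$G_t=G(tx_0,tx_1)$ lies in $\DM_0(\RR)$ for every real $t$, and
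$f(G_t\circledast\Phi)$ is a non-zero polynomial in $t$ of degree at most $k$.
Choose $m\leq k$ such that its coefficient of $t^m$ is non-zero. Define a linear
form on $\ZR$ by
\[
L(g)=\text{the coefficient of }t^m\text{ in }g(G_t\circledast\Phi).
\]
Then $L(f)\neq0$, and $L(eg)=L(g)$ because $e(G_t\circledast\Phi)=1$.

The action of $G_t$ on a word inserts one of the series $1$, $G_t$, $G_t^{-1}$
between any two adjacent letters and at both ends. So for an admissible word $w$
of length $n$, the number $L(\zeta^f(w))$ is a sum over the $\binom nm$ ways of
deleting $m$ letters from $w$. Each term is $\zeta_\shuffle(w')$, where $w'$ is
the remaining word, times a product of at most $m$ coefficients of $1$, $G$ or
$G^{-1}$ of weight at most $m$. By Lemma \ref{delete} there is a constant $C$,
independent of $w$, with
\[
|L(\zeta^f(w))|\leq C\,n^{2k+1}(4k+4)^n\,\zeta(w).
\]
Taking $n=k+2N$, we obtain
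\[
0<|L(f)|=|L(e^Nf)|\leq C\,n^{2k+1}(4k+4)^n\,\delta_N(f).
\]
This proves (ii).
\end{proof}

\noindent
\textbf{Outlook.} Theorem \ref{main} gives no bound on $N$. For a true relation
$f$, let $N(\varepsilon)$ be the least exponent that works for both elements
$\varepsilon\zeta^f(k)\pm f$. The cones $P_k$ are closed and contain no line. So
$f$ follows from the double shuffle relations exactly when $N(\varepsilon)$
stays bounded as $\varepsilon\to0$. We cannot prove this boundedness in general,
even for the duality relations. Nor can we close the gap between the two rates
in Theorem \ref{rate}.

\end{document}
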